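\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\begin{center}
{\LARGE\bf The automatic complexity of typical\\[3pt] and of arbitrary words}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\centerline{\bf Abstract}
\smallskip
{\small\noindent
The automatic complexity $A(x)$ of a word $x$ is the least number of states of a deterministic automaton which accepts $x$ and no other word of the same length. For almost all binary words of length $n$ it is known to lie between $(1/2-o(1))n$ and $(3/4+o(1))n$. We prove that it equals $(\kappa+o(1))n$ for a computable constant $\kappa$, given by a variational formula, and that $0.512<\kappa\le 9/14$. Hence neither of the known bounds is sharp, and the same happens over every finite alphabet. We also prove that $A(x)\le 3n/4+O(1)$ for every word.}

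\medskip
\noindent{\bf Key words:} automatic complexity, finite automata, unique walks, Chv\'atal--Sankoff constants.

\section{Introduction}

How large must a finite automaton be in order to single out a given word among all words of its length? Shallit and Wang \cite{SW} proposed the least possible number of states, $A(x)$, as a computable substitute for Kolmogorov complexity. The first thing one asks about such a quantity is its value on a random word. For Kolmogorov complexity a counting argument gives the answer. For automatic complexity the question has stayed open.

Shallit and Wang showed that almost all binary words of length $n$ satisfy
\[
n/13\le A(x)\le (3/4+o(1))n,
\]
and reported an improvement of $13$ to $7$ due to Petersen. Over $b$ letters the upper bound becomes $(\frac12+\frac1{2b}+o(1))n$, see \cite[Theorem 26]{K1}. Twenty years after \cite{SW}, Kjos-Hanssen \cite{K2} raised the lower bound to $(1/2-o(1))n$. His theorem also applies to the nondeterministic complexity $A_N$, for which it is sharp because of Hyde's bound \cite{HK}
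\begin{equation}\label{hyde}
A_N(x)\le\lfloor n/2\rfloor+1 .
\end{equation}
For the original, deterministic, complexity this left the interval $[1/2,3/4]$, and did not show that $A(x)/n$ has a typical value. It is conjectured in \cite[Section 4]{K1} that the difference between the two complexities is unbounded.

Here we prove that $A(x)/n$ converges almost surely to a constant $\kappa_b$, and we identify this constant through an alignment problem between two independent random words. It lies strictly between $\frac12$ and $\frac12+\frac1{2b}$ for every $b\ge2$. In particular determinism costs a linear number of states on almost every word.

We also consider arbitrary words. The trivial bound is $A(x)\le n+2$, and we know of no earlier bound $cn+o(n)$ with $c<1$ that holds without exceptions. We show that the constant $3/4$ of Shallit and Wang is valid for all words, over any alphabet.

Both results come from a description of economical automata. One obtains them by folding the word onto itself along a nested family of matching factors, whose distances all lie in one residue class modulo a prime. Conversely, by removing, exchanging and inserting closed walks, we show that every automaton which singles out a typical word consists of pieces of this kind, up to a negligible error.

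Definitions are gathered in Section \ref{setup} and the theorems are stated in Section \ref{main}. Section \ref{comments} relates them to earlier arguments and says what they leave undecided. Three deterministic lemmas are stated in Section \ref{tools}. The theorems are deduced from them in Section \ref{proofs}, and the lemmas themselves are proved in Section \ref{app}.

\section{Preliminary definitions}\label{setup}

Let $\Sigma$ be an alphabet with $b\ge2$ letters. Words are indexed from zero, $x=x_0\cdots x_{n-1}$, and $x[i,j)$ stands for $x_i\cdots x_{j-1}$. All intervals are intervals of integers. A \emph{random word} has independent uniform letters.

\subsection{Automatic complexity}

\begin{definition}
For $x\in\Sigma^n$, $A(x)$ is the least number of states of a complete deterministic finite automaton over $\Sigma$ whose only accepted word of length $n$ is $x$.
\end{definition}

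If the transition function may be partial one gets $A^-(x)$, and $A(x)-1\le A^-(x)\le A(x)$. The quantity $A_N(x)$ is the least number of states of a nondeterministic automaton which accepts $x$ and has exactly one accepting walk of length $n$. By moving the final state one sees that
\begin{equation}\label{mono}
A(x)\le A(xx')\qquad\text{for all words }x,x'.
\end{equation}

\subsection{Rungs and ladders}

\begin{definition}
A \emph{rung} of $x\in\Sigma^n$ is a triple $(i,j,s)$ with $s\ge1$, $i\ge0$, $i+s\le j$ and $j+s\le n$, such that
\[
x_{i+k}=x_{j+k}\quad(0\le k\le s-2),\qquad x_{i+s-1}\ne x_{j+s-1}.
\]
Its \emph{size} is $s$, its \emph{span} is $j-i$, and its left and right \emph{sides} are $[i,i+s)$ and $[j,j+s)$.

A \emph{ladder} is a sequence of rungs $(i_r,j_r,s_r)$, possibly empty, each of which lies between the two sides of the preceding one:
\[
i_r+s_r\le i_{r+1},\qquad j_{r+1}+s_{r+1}\le j_r .
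\]
Its \emph{weight} is $\sum_r s_r$. It is \emph{$p$-regular} if all its spans are congruent modulo $p$.
\end{definition}

If the interval $I$ lies to the left of the interval $J$, a ladder \emph{between $I$ and $J$} is one whose left sides are in $I$ and whose right sides are in $J$.

\subsection{The alignment constant}

Take independent random words $U,V$ of lengths $a,c\ge1$. Let $\ell_{p,\rho}(a,c)$ be the expected maximal weight of a ladder of $UV$, between the positions of $U$ and those of $V$, all of whose spans are $\equiv\rho\pmod p$. Exchanging $U$ and $V$ reverses the order of the rungs and turns a span $d$ into $a+c-d$. Therefore
\begin{equation}\label{sym}
\ell_{p,\rho}(a,c)=\ell_{p,\,a+c-\rho}(c,a).
\end{equation}
For $K\ge2$ put
\begin{equation}\label{sigma}
\sigma_b(K)=\max\Big\{\frac{\ell_{p,\rho}(a,c)}{a+c+p}\ :\ p\text{ prime},\ \rho\in\mathbb Z/p\mathbb Z,\ a+c+p\le 2K\Big\}.
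\end{equation}
These rational numbers are nondecreasing in $K$ and at most $1/2$. We set
\[
\sigma_b=\lim_{K\to\infty}\sigma_b(K),\qquad \kappa_b=1-\sigma_b .
\]

\section{Main results}\label{main}

The first theorem gives the complexity of a typical word.

\begin{theorem}[Law of large numbers]\label{lln}
There is a constant $C$ such that, for $n\ge2$, a random word $x$ of length $n$ satisfies
\[
|A(x)-\kappa_b n|\le C n^{4/5}(\log n)^{3/2}
\]
with probability at least $1-Cn^{-2}$. Hence $A(x[0,n))/n\to\kappa_b$ for almost every infinite word $x$. Moreover
\begin{equation}\label{rate}
0\le\sigma_b-\sigma_b(K)\le CK^{-1/2}(\log K)^{3/2},
\end{equation}
so that $\kappa_b$ is a computable real number.
\end{theorem}

The next theorem separates $\kappa_b$ from both of the earlier bounds.

\begin{theorem}[Position of the constant]\label{bounds}
For every $b\ge2$,
\[
\frac12<\kappa_b\le 1-\frac{b-1}{2b}\cdot\frac{b^3+b^2+3b+2}{b^3+b^2+2b-2}<\frac12+\frac1{2b}.
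\]
For two letters, $0.512<\kappa_2\le 9/14<0.643$.
\end{theorem}

Together with \eqref{hyde}, these two theorems give a strong form of the conjecture of \cite{K1}.

\begin{corollary}[The cost of determinism]\label{cost}
For every $b\ge2$ there is $c_b>0$ such that $A^-(x)-A_N(x)\ge c_bn$ for all but a fraction $O(n^{-2})$ of the words $x\in\Sigma^n$. One may take $c_2=0.012$.
\end{corollary}

Our last statement involves no randomness.

\begin{theorem}[A bound for all words]\label{worst}
There is an absolute constant $C$ such that $A(x)\le 3n/4+C$ for every word $x$ of length $n$ over any finite alphabet.
\end{theorem}

\section{Comments on the results}\label{comments}

{\bf Earlier foldings.} The upper bounds of \cite{SW,HK,K1} read the first half of the word along a path and the second half on the way back, and they exclude other words by parity. We use the same parity argument. In our terms, the earlier deterministic constructions use rungs of size one placed symmetrically about the middle of the word. The gain comes from letting the two halves slide against each other, and from longer rungs, along which a factor is read twice in the same direction.

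\bigskip

{\bf Why the constant exceeds $1/2$.} To reach $n/2$, nearly every state would have to be visited twice, so consecutive rungs would have to touch. Determinism forces each rung to end at the first mismatch, and uniqueness forces a congruence on the sizes of touching rungs. A random word does not meet both requirements for long.

\bigskip

{\bf Sources of the method.} Exchanging two subwalks with the same endpoints is a classical operation on Eulerian trails, see \cite{U}. Kjos-Hanssen \cite{K2} used such exchanges, and the absence of long repetitions in random words, to show that few states are visited three times. A description of witnessing automata as trees of cycles appears in \cite{BKY}. What Lemma \ref{decomp} adds is a quantitative decomposition together with the congruence condition, and this is what makes the lower bound match the construction.

The constant $\sigma_b$ is a relative of the Chv\'atal--Sankoff constant for longest common subsequences. From that subject we borrow the first moment bound \cite{CS}, the use of a scanning rule for a bound in the other direction \cite{D}, and the use of concentration on blocks to get a rate of convergence \cite{Al}.

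\bigskip

{\bf What is not determined.} We have no closed form for $\kappa_b$. We expect that only $p=2$ matters in the limit of \eqref{sigma}, but we do not prove it. For the maximum of $A(x)/n$ over $\Sigma^n$, our results place all limit points in $[\kappa_b,3/4]$. We do not claim that $3/4$ is optimal.

\section{Combinatorial tools}\label{tools}

The three lemmas below concern individual words. Their proofs are postponed to Section \ref{app}. The first one turns a ladder into an automaton.

\begin{lemma}\label{fold}
Let $p\ge2$. If $x\in\Sigma^n$ has a ladder of weight $M$ whose spans are all $\equiv1\pmod p$, then $A(x)\le n+2-M$.
\end{lemma}

The second is an approximate converse.

\begin{lemma}\label{decomp}
Let $H,K$ be positive integers with $K^2\ge2H$. Suppose that no factor of length $H$ occurs at two different positions of $x\in\Sigma^n$. Then there are at most $n/K+6\sqrt n$ ladders of $x$, of total weight at least $n-A(x)-HK^2$, with the following properties.
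\begin{enumerate}
\item The $g$-th ladder is between intervals $I_g$ and $J_g$ with $|I_g|+|J_g|\le K+2H$, and all these intervals are pairwise disjoint.
\item All rungs have size at most $H$, and two spans of the same ladder differ by less than $K$.
\item Each ladder is $p$-regular for some prime $p$, which may depend on the ladder.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{greedy}
A word of even length $n$ whose last two letters differ has a ladder with odd spans and weight at least $n/4-C$, where $C$ is an absolute constant.
\end{lemma}

Ladders with odd spans will be built from the outside inwards, in the following notation. At each stage there remains a factor $z=x[i,j)$ of even length $w$. We read it from both ends:
\[
u_\alpha=x_{i+\alpha},\qquad v_\beta=x_{j-1-\beta}.
\]
Let $\langle\alpha,\beta;s\rangle$ denote the pair of intervals occupied by $u_{\alpha-s+1},\dots,u_\alpha$ and by $v_\beta,\dots,v_{\beta+s-1}$. Provided that the first lies to the left of the second, they are the sides of a rung exactly when
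\begin{equation}\label{valid}
u_\alpha\ne v_\beta,\qquad u_{\alpha-k}=v_{\beta+k}\quad(0<k<s).
\end{equation}
The span is $w-1-\alpha-\beta$, which is odd if $\alpha\equiv\beta\pmod2$.

A \emph{move} of type $(a,c)$, where $a+c$ is even and at most $w$, selects a ladder with odd spans between the first $a$ and the last $c$ positions of $z$, and then deletes these positions from $z$. The rungs selected by successive moves form a single ladder of $x$.

\section{Proofs of the main results}\label{proofs}

We shall use the bounded differences inequality \cite{M}. If $F$ is a function of $m$ independent variables, and changing one of them changes $F$ by at most $B$, then each of the events $F-\mathbb EF\ge\tau$ and $F-\mathbb EF\le-\tau$ has probability at most $\exp(-2\tau^2/(mB^2))$.

\subsection{Proof of Theorem \ref{lln}}

Let $n$ be large and let $K$ be any integer with $n^{2/5}\le K\le4n^{2/5}$. We first show that, with probability $1-O(n^{-2})$,
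\begin{equation}\label{finite}
A(x)=(1-\sigma_b(K))\,n+O\big(n^{4/5}(\log n)^{3/2}\big).
\end{equation}

We begin with the upper bound. Let $(a,c,p,\rho)$ attain the maximum in \eqref{sigma}, and put $d=a+c+p$ and $N=\lfloor n/(2d)\rfloor$. For $0\le k<N$ consider the left block $[kd,(k+1)d)$ and the right block $[n-(k+1)d,n-kd)$. We place two pairs of intervals in them.
\begin{itemize}
\item $I$ has length $a$ and lies in the first $a+p$ positions of the left block, and $J$ consists of the last $c$ positions of the right block.
\item $I'$ consists of the last $c$ positions of the left block, and $J'$ has length $a$ and lies in the first $a+p$ positions of the right block.
\end{itemize}
For each pair take a heaviest ladder between its two intervals with spans $\equiv1\pmod p$. Shifting $I$ and $J'$ gives any desired residue to the distance between the intervals of each pair. By \eqref{sym} we may thus fix the shifts in advance so that each of these ladders has expected weight $\ell_{p,\rho}(a,c)=\sigma_b(K)d$.

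The $2N$ pairs are nested, so their ladders form a single ladder. Its weight is a sum of $2N$ independent variables with values in $[0,d]$. With probability at least $1-n^{-2}$ this weight is at least
\begin{equation}\label{tiling}
\sigma_b(K)\,n-d-\sqrt{nd\log n}.
\end{equation}
Since $d\le2K$, Lemma \ref{fold} gives the upper bound in \eqref{finite}.

We turn to the lower bound. Put $H=\lceil4\log_2n\rceil$, so that $K+2H+\sqrt K\le2K$ for large $n$. Factors of length $H$ at two given distinct positions agree with probability $b^{-H}$, even if they overlap. So Lemma \ref{decomp} applies to $x$ with probability at least $1-n^{-2}$.

Let $I$ lie to the left of $J$, with $|I|+|J|\le K+2H$, let $p\le\sqrt K$ be prime, and let $\rho$ be a residue. Denote by $F$ the maximal weight of a ladder between $I$ and $J$ with spans $\equiv\rho\pmod p$ and sizes at most $H$. By \eqref{sigma},
\[
\mathbb EF\le\sigma_b(K)(|I|+|J|+p).
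\]
The variable $F$ depends on at most $2K$ letters. Changing one of them destroys at most one rung of a ladder, so it changes $F$ by at most $H$. Consequently
\begin{equation}\label{box}
F\le\sigma_b(K)(|I|+|J|)+\sqrt K+3H\sqrt{K\log n}
\end{equation}
fails with probability at most $n^{-9}$. There are at most $n^5$ choices of $(I,J,p,\rho)$, so we may assume \eqref{box} for all of them.

Now consider the ladders given by Lemma \ref{decomp}. Those with $p\le\sqrt K$ obey \eqref{box}. If $p>\sqrt K$, the spans of the ladder are distinct, congruent modulo $p$ and within $K$ of each other, so its weight is at most $H(\sqrt K+1)$. There are $O(n/K)$ ladders, and $\sum_g(|I_g|+|J_g|)\le n$. Summing, we get
\[
n-A(x)-HK^2\le\sigma_b(K)\,n+O\Big(\frac nK\,H\sqrt{K\log n}\Big),
\]
which completes the proof of \eqref{finite}.

Given a large $K$, take $n=\lfloor K^{5/2}\rfloor$. Then \eqref{finite} applies to both $K$ and $2K$, and some word satisfies both estimates. It follows that
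\[
\sigma_b(2K)-\sigma_b(K)=O\big(K^{-1/2}(\log K)^{3/2}\big).
\]
Adding these bounds for $K,2K,4K,\dots$ gives \eqref{rate}. Inserting \eqref{rate} in \eqref{finite} gives the first assertion of the theorem, and almost sure convergence follows from the Borel--Cantelli lemma. \qed

\subsection{Proof of Theorem \ref{bounds}}

Write $q=1/b$. For the lower bound choose $\xi\in(1,b)$ and $\eta\in(0,1)$ such that
\begin{equation}\label{contract}
\gamma:=\frac{(1-q)\xi}{(1-q^2\xi^2)(1-\eta)^2}<1 .
\end{equation}
This is possible because the expression equals $b/(b+1)$ at $\xi=1$, $\eta=0$.

Fix a prime $p$. For a random word of length $n$, let $S$ be the sum of $\xi^M\eta^G$ over its nonempty $p$-regular ladders. Here $M$ is the weight and $G$ is the sum of the gaps
\[
g_r=i_{r+1}-i_r-s_r,\qquad g'_r=j_r-j_{r+1}-s_{r+1}.
\]
A prescribed nested sequence of triples is a ladder with probability $\prod_r(1-q)q^{s_r-1}$, because all the sides are disjoint.

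The sum over the first rung contributes a factor $O(n^2)$ to $\mathbb ES$. Given the $r$-th rung, the next is determined by $g_r$, $g'_r$ and $s_{r+1}$. The two spans differ by $s_r+s_{r+1}+g_r+g'_r$, so once the gaps are chosen, $s_{r+1}$ is confined to one class modulo $p$. Over any such class,
\[
\sum_s(1-q)q^{s-1}\xi^s\le\frac{(1-q)\xi}{1-q^2\xi^2}.
\]
Each further rung thus contributes a factor at most $\gamma$, and $\mathbb ES=O(n^2)$.

Put $\theta=\log\xi/\log(1/\eta)$. Since $G\le n-2M$, a $p$-regular ladder of weight at least $\mu n$ forces $S\ge(\xi^\mu\eta^{1-2\mu})^n$. If $\mu>1/(2+\theta)$ this grows exponentially, so the probability that such a ladder exists tends to zero. On the other hand, the construction leading to \eqref{tiling} works for any fixed $K$ as $n\to\infty$. Hence $\sigma_b(K)\le1/(2+\theta)$ for all $K$, and
\[
\kappa_b\ge\frac{1+\theta}{2+\theta}>\frac12 .
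\]
For $b=2$ take $\xi=6/5$ and $\eta=1/32$. Then $\gamma=960/961$ and $\theta>0.052$, which gives $\kappa_2>0.512$.

For the upper bound let $n$ be even, and make the following moves as long as at least six letters remain.
\[
\begin{array}{l|c|c}
\text{observation}&\text{rung}&\text{type}\\ \hline
u_0\ne v_0&\langle0,0;1\rangle&(1,1)\\
u_0=v_0,\ u_1\ne v_1,\ v_2=u_0&\langle1,1;2\rangle&(3,3)\\
u_0=v_0,\ u_1\ne v_1,\ v_2\ne u_0&\langle1,1;1\rangle&(2,2)\\
u_0=v_0,\ u_1=v_1,\ u_2\ne v_0,\ v_2=u_0&\langle2,0;3\rangle&(3,3)\\
u_0=v_0,\ u_1=v_1,\ u_2\ne v_0,\ v_2\ne u_0&\langle2,0;2\rangle&(3,3)\\
u_0=v_0,\ u_1=v_1,\ u_2=v_0,\ v_2\ne u_0&\langle0,2;1\rangle&(1,3)\\
u_0=v_0,\ u_1=v_1,\ u_2=v_0,\ v_2=u_0&\text{none}&(1,3)
\end{array}
\]
Every rung in the table satisfies \eqref{valid}.

The only letters which are examined but not deleted are $v_2$ in the third row and $u_1,u_2$ in the last two. Each observation is unchanged if one permutation of $\Sigma$ is applied to $u_0,v_0,u_2,v_2$ and another to $u_1,v_1$. So, conditionally on the row that occurs, the remaining word is again uniformly distributed. The successive rows are therefore independent and identically distributed.

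The mean weight of a move is
\[
(1-q)+q(1-q)\big[(1+q)+q(2+q)+q^2\big]=(1-q)(1+q+3q^2+2q^3),
\]
and the mean number of deleted letters is
\[
2(1-q)+q\big[4+4q(1-q)\big]=2(1+q+2q^2-2q^3).
\]
By the law of large numbers, the weight of the final ladder divided by $n$ tends in probability to the ratio of these two means. Lemma \ref{fold} with $p=2$ and Theorem \ref{lln} give the stated upper bound. For $b=2$ the ratio is $5/14$. \qed

\subsection{Proof of Theorem \ref{worst}}

Append one or two letters to $x$ so that its length becomes even and its last two letters differ. Then apply Lemma \ref{greedy}, Lemma \ref{fold} with $p=2$, and \eqref{mono}. (Over a one-letter alphabet a single state suffices.) \qed

\section{Proofs of the lemmas}\label{app}

\subsection{Proof of Lemma \ref{fold}}

We may assume that the ladder is nonempty. Start from the path with vertices $0,\dots,n$ and edges $e_k$ from $k$ to $k+1$ labelled $x_k$. For each rung $(i,j,s)$ identify the vertices $i+k$ and $j+k$ for $0\le k<s$, and the edges $e_{i+k}$ and $e_{j+k}$ for $0\le k<s-1$.

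The two edges leaving the last vertex of a rung have different labels, so the result is deterministic. Take $0$ as initial state and $n$ as final state, and send all missing transitions to a new dead state. There are $n+2-M$ states. We must show that $e_0\cdots e_{n-1}$ is the only walk of length $n$ from $0$ to $n$.

Let $t$ be the last position of the left side of the innermost rung. Call the positions $k\le t$ \emph{left} and the others \emph{right}. Put $\varphi(k)=k$ at left positions and $\varphi(k)=k-1$ at right positions. As all spans are $\equiv1$, $\varphi$ is well defined modulo $p$ on the identified vertices. Every edge other than $e_t$ raises $\varphi$ by one, while $\varphi(n)-\varphi(0)=n-1$. So a walk of length $n$ from $0$ to $n$ must use $e_t$.

Next put $h(k)=k$ at left positions, which also defines $h$ on the right sides of the rungs. At any other right position $k$, let $h(k)$ be the value of $h$ at the end of the nearest right side preceding $k$, or $t$ if there is none. The rungs being nested, the only edges which raise $h$ are $e_0,\dots,e_{t-1}$, and $e_k$ takes it from $k$ to $k+1$. Hence a walk from $0$ to $t$ has length at least $t$, with equality only for $e_0\cdots e_{t-1}$.

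Similarly put $h'(k)=k$ at right positions, which also defines $h'$ on the left sides. At any other left position $k$, let $h'(k)$ be the value of $h'$ at the beginning of the nearest left side following $k$. The only edges which raise $h'$ are $e_{t+1},\dots,e_{n-1}$, each by one. Hence a walk from $t+1$ to $n$ has length at least $n-t-1$, with equality only for $e_{t+1}\cdots e_{n-1}$.

A walk of length $n$ through $e_t$ must realize both equalities. \qed

\subsection{Proof of Lemma \ref{decomp}}

Take an automaton with $A(x)$ states which singles out $x$. Let $q_0,\dots,q_n$ be the states and $e=e_0\cdots e_{n-1}$ the labelled edges of its run on $x$. Any walk of length $n$ from $q_0$ to $q_n$ spells an accepted word, and therefore equals $e$.

Call $(i,j)$ a \emph{repeat}, of span $j-i$, if $i<j$ and $q_i=q_j$. There are at least $n+1-A(x)$ repeats.

\medskip
\noindent{\bf Step 1: repeats of equal span.}
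Let $(i,i+d)$ and $(i',i'+d)$ be repeats with $i<i'$. Then
\[
e[0,i)\;e[i+d,i'+d)\;e[i',n)
\]
is a walk of length $n$ from $q_0$ to $q_n$. So $x[i,i')=x[i+d,i'+d)$, and the hypothesis on $x$ gives
\begin{equation}\label{close}
i'-i<H .
\end{equation}
Thus each span belongs to at most $H$ repeats. Call a repeat \emph{long} if its span is at least $K^2$. At most $H(K^2-1)$ repeats are not long.

\medskip
\noindent{\bf Step 2: crossing repeats.}
Let $(i,j)$ and $(i',j')$ be repeats with $i<i'\le j<j'$. Put
\[
U=e[i,i'),\qquad V=e[i',j),\qquad W=e[j,j').
\]
The walks $U$ and $W$ have the same endpoints and may be exchanged, so $UVW=WVU$.

If the two spans are equal, then $U=W$. If they differ, we use the fact that $UV$ and $WV$ commute, so that they are powers of one word, of length $d$ say. Their lengths are the two spans, hence $j'-i\ge2d$. The factor $x[i,j')$ has period $d$, hence $j'-i-d<H$. Together these give $j'-i<2H$.

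Apply this with $i'=j$ to the first, an intermediate and the last visit of a state visited at least three times. In both cases the first and last visits are less than $2H$ apart. Since $K^2\ge2H$, the state of a long repeat is visited exactly twice.

\medskip
\noindent{\bf Step 3: a forest of rungs.}
Arrange the long repeats in maximal strings $(i+k,j+k)$, $0\le k<s$. By Step 1, $s\le H$. Discard the string, if there is one, with $j+s-1=n$.

Every other string gives a rung $(i,j,s)$. Indeed, Step 2 applied to consecutive repeats of the string shows that $x_{i+k}=x_{j+k}$ for $k\le s-2$. If also $x_{i+s-1}=x_{j+s-1}$, determinism would give $q_{i+s}=q_{j+s}$, against maximality. These rungs have pairwise disjoint sides, and their total size is at least $n-A(x)-HK^2$.

By Step 2, two long repeats which cross have equal spans and belong to the same string. So for two distinct rungs, either their hulls $[i,j+s)$ are disjoint, or one lies between the sides of the other. Nesting makes the rungs into a forest.

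The leaves have disjoint hulls, each longer than $H$, so their spans are distinct by \eqref{close}. These spans add up to at most $n$, so there are at most $\sqrt{2n}$ leaves. Cut the forest below every rung having at least two children. This splits it into at most $2\sqrt{2n}$ chains, each of which is a ladder.

Split each chain further, putting two rungs in the same piece if their spans lie in the same interval $[kK,(k+1)K)$. These pieces are the ladders of the lemma, and they satisfy (2). To a piece with rungs $(i_r,j_r,s_r)$, $1\le r\le m$, and spans $d_r$, attach
\[
I=[i_1,i_m+s_m),\qquad J=[j_m,j_1+s_1).
\]
Then $|I|+|J|=d_1-d_m+s_1+s_m\le K+2H$. Since a piece does not branch, every other descendant of its first rung lies between the sides of its last rung. So the intervals attached to different pieces are disjoint, which proves (1).

The same argument, applied to whole chains, shows that the differences between their first and last spans add up to at most $n$. The number of pieces is therefore at most $n/K+4\sqrt{2n}\le n/K+6\sqrt n$.

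\medskip
\noindent{\bf Step 4: the congruence.}
Consider a piece as above. If $m=1$ it is $2$-regular. Otherwise put $c_r=d_r-d_{r+1}$ for $r<m$, so that $0<c_r<K$. To prove (3) it suffices to show that the $c_r$ have a common divisor larger than one.

Suppose not. Then every residue modulo $c_1$ is represented by a sum of fewer than $c_1$ of the $c_r$, repetitions being allowed. So every integer at least $K^2$ is a combination of the $c_r$ with nonnegative integer coefficients. In particular $d_m=\sum_r n_rc_r$ with $n_r\ge0$.

The walk $e[0,i_m)\,e[j_m,n)$ has length $n-d_m$ and passes through every $q_{i_r}$. At $q_{i_r}$ insert $n_r$ copies of the closed walk
\[
e[i_r,i_{r+1})\;e[j_{r+1},j_r),
\]
whose length is $c_r$. We obtain a walk of length $n$ from $q_0$ to $q_n$ made of edges $e_k$ with $k\notin[i_m,j_m)$.

However, the edge $e_{i_m+s_m-1}$ occurs only once in $e$, because its initial state is visited exactly twice and is left by two different letters. The new walk misses this edge, so it differs from $e$. This contradiction proves (3). \qed

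\subsection{Proof of Lemma \ref{greedy}}

We use the notation of Section \ref{tools}. The \emph{surplus} of a move of type $(a,c)$ and weight $m$ is $4m-a-c$. We make moves of nonnegative surplus while the remaining word $z$ is nonconstant and has length $w\ge4$. All implied constants below are absolute.

\medskip
\noindent{\bf Case 1: $u_0\ne v_0$ or $u_1\ne v_1$.}
If $u_0\ne v_0$, take $\langle0,0;1\rangle$ with type $(1,1)$. Otherwise take $\langle1,1;1\rangle$ with type $(2,2)$.

\medskip
If Case 1 does not apply, let $\pi$ be the sequence of period two with $\pi_0=u_0=v_0$ and $\pi_1=u_1=v_1$. Let $r,t\ge2$ be the lengths of the longest prefixes of $u$ and of $v$ which agree with $\pi$. We have
\begin{equation}\label{fit}
r+t\le w .
\end{equation}
If $\pi_0=\pi_1$ this holds because $z$ is nonconstant. If $\pi_0\ne\pi_1$ it holds because the two indices of a position, in $u$ and in $v$, have opposite parities. In particular $u_r$ and $v_t$ exist, and $u_r\ne\pi_r$, $v_t\ne\pi_t$.

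Let $\delta\in\{0,1\}$ be the parity of $r$ and put $s=\min(r+1,t-\delta)$. Then $\langle r,\delta;s\rangle$ satisfies \eqref{valid}.

\medskip
\noindent{\bf Case 2: $r\le2t-2$.}
Take $\langle r,\delta;s\rangle$. Let $a=r+1$, and let $c\in\{\delta+s,\delta+s+1\}$ make $a+c$ even. We claim that $r+1+\delta\le3s$. This is clear if $s=r+1$. If $s=t-\delta$, then $r+\delta\le2t-2$ by parity, and so
\[
r+1+\delta\le2t-1\le3(t-1)\le3s .
\]
As $4s$ is even, $a+c\le4s$.

\medskip
\noindent{\bf Case 3: $r\ge2t-1$.}
Cut $[t,2t)$ just before each index $\beta$ with $v_\beta\ne\pi_\beta$. This gives consecutive pieces $[\beta_k,\beta_k+s_k)$, $k\ge1$, with $\beta_1=t$. Put $\alpha_0=-1$ and
\[
\alpha_k=\alpha_{k-1}+s_k+\varepsilon_k,
\]
where $\varepsilon_k\in\{0,1\}$ is chosen so that $\alpha_k\equiv\beta_k\pmod2$. Then
\begin{equation}\label{eps}
\varepsilon_k\equiv s_{k-1}+s_k\pmod2\qquad(k\ge2).
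\end{equation}
We have $\sum_k\varepsilon_k\le t-1$. Indeed, either there are fewer than $t$ pieces, or all of them have size one and only $\varepsilon_1$ can be nonzero.

So every $\alpha_k$ is less than $2t-1\le r$, and all the $\langle\alpha_k,\beta_k;s_k\rangle$ satisfy \eqref{valid}. Take these rungs, of total size $t$. Let $c=2t$, and let $a$ be $t+\sum_k\varepsilon_k$ rounded up to an even number. Then $a+c\le4t$.

\medskip
\noindent{\bf The end of the process.}
In Cases 2 and 3 the proposed move, of weight $m$, may have $a+c>w$. Then $w<4m$ and $s\ge m-1$. In this event we take instead the single rung $\langle r,\delta;s-1\rangle$, or nothing if $s=1$, and stop. By \eqref{fit} its sides are disjoint, and its size exceeds $w/4-2$.

If the process stops in this way, or because $w<4$, the total weight is at least $n/4-2$ and we are done.

It remains to treat the situation where the process stops at a constant word $z=x[i,j)$ of length $w\ge4$. Let $j^*\ge j$ be the first position after $z$ which carries a different letter. It exists because the last two letters of $x$ differ. Put $R=[j,j^*)$ and $\lambda=|R|$. Let $M$ be the weight obtained so far, and let $m_R$ be the number of positions of $R$ covered by rungs. We claim that the total surplus satisfies
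\begin{equation}\label{surplus}
4M-(n-w)\ge2m_R-\lambda-O(1).
\end{equation}

Consider first a move whose deleted right positions all lie in $R$. If it is not in Case 1, then $\pi$ is constant and $t\ge c+w>c$, so the move is in Case 2 with $s=r+1=a$. Either way $a\le2m$, so its surplus is at least $2m-c$. This is exactly its contribution to $2m_R-\lambda$.

At most one other move deletes positions of $R$, namely the move which deletes $j^*$. Say it deletes $\lambda_0$ of them. Its contribution to $2m_R-\lambda$ is at most $\lambda_0$, so it suffices to show that its surplus is at least $\lambda_0-O(1)$.

An interval on which $x$ has period two, and which contains $j^*$, contains at most one position of $R$. Hence $\lambda_0\le2$ in Cases 1 and 2, and $\lambda_0\le t+1$ in Case 3. In Case 3, $v$ is constant on the last $\min(\lambda_0,t)$ indices of $[t,2t)$. The set of cuts has period two there, so all pieces beginning there have the same size, except possibly the last. By \eqref{eps}, $\sum_k\varepsilon_k\le t-\lambda_0+O(1)$. Thus $a\le2t-\lambda_0+O(1)$, as needed. This proves \eqref{surplus}.

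We now form a second ladder. Remove from the rungs all right positions in $[j,j^*]$, together with their partners on the left. Each rung either disappears or loses an initial part, possibly empty, so what is left is a ladder with odd spans. Its weight is at least $M-m_R-1$, and $[i,j^*]$ lies between the sides of all its rungs.

Let $s^*$ be the largest odd integer not exceeding $(w+\lambda+1)/2$. Since $x$ is constant on $[i,j^*)$ and changes at $j^*$, the triple
\[
(j^*+1-2s^*,\ j^*+1-s^*,\ s^*)
\]
is a rung, of odd span $s^*$. Adding it gives a ladder of weight
\[
M'\ge M-m_R+\frac{w+\lambda}2-O(1).
\]
Finally, by \eqref{surplus},
\[
\max(M,M')\ge\frac{M+M'}2\ge\frac{4M-2m_R+\lambda+w}4-O(1)\ge\frac n4-O(1).
\]
One of the two ladders therefore has the required weight. \qed

\end{document}
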